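\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\del}{\partial}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\newcommand{\SFC}{\mathit{SFC}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[prop]{Example}
\newtheorem*{rmk}{Remark}

\title{Bordered sutured Floer homology for mixed arc diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
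We extend bordered sutured Floer homology to Heegaard diagrams in which $\alpha$ arcs and $\beta$ arcs end on the same boundary segment, in any order. This answers a question of Zarev.

As an application we obtain a pairing theorem for cuts that cross both families of curves, and that may cross each curve many times. The resulting complex has the same generators as the uncut diagram. For a nice diagram it also has the same differential.
\end{abstract}

\maketitle

\section{Introduction}

Zarev's bordered sutured Floer homology \cite{Zar} generalizes the sutured theory of Juh\'asz \cite{Juh1} and the bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOT}. It computes sutured Floer homology by cutting a Heegaard diagram along arcs. These arcs may cross $\alpha$ curves, twice each, but they must avoid the $\beta$ curves.

In \cite[Section 1.4]{Zar}, Zarev asks for a theory in which the cut crosses both families. He separates two cases. If each segment of the cut meets only one family, he expects little to change. Diagrams of that kind are now standard \cite{Zar2,LOT2,MRu}. If one segment meets both families, he expects that a different approach is needed. The difficulty is easy to see. A bigon may have one corner on each side of the cut, so the differential no longer preserves the number of coordinates of a generator on a given side.

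Here we treat the second case. We work over $\mathbb{Z}/2$ throughout.

\subsection{Mixed diagrams and their invariants}

A \emph{mixed arc diagram} $\Z$ is a union $\bZ$ of oriented segments with marked pairs of points, each pair labeled $\alpha$ or $\beta$. It determines a sutured surface $F(\Z)$, provided it satisfies a non-degeneracy condition. A \emph{mixed Heegaard diagram} has arcs of both kinds ending on $\bZ$, and represents a \emph{mixed bordered sutured manifold}, whose boundary contains $F(\Z)$. Precise definitions are in sections~\ref{sec:arc} and~\ref{sec:diag}.

\begin{THM}\label{thm:one}
To a non-degenerate mixed arc diagram $\Z$ one can associate a finite dimensional differential graded algebra $\A(\Z)$. To a provincially admissible mixed Heegaard diagram $\HH$ with boundary $\Z$ one can associate an $\A_\infty$--module $\BSA(\HH)$ over $\A(\Z)$ and a type $D$ structure $\BSD(\HH)$ over $\A(-\Z)$. Each has the generators of $\HH$ as a basis, and the following statements hold.
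\begin{enumerate}
\item If there are no $\beta$ pairs, these are the objects defined in \cite{Zar}.
\item Every mixed bordered sutured manifold has an admissible diagram. The homotopy types of $\BSA$ and $\BSD$ depend only on the manifold.
\item Suppose $\HH_1$ and $\HH_2$ have boundaries $\Z$ and $-\Z$, both are provincially admissible, one is admissible, and their manifolds glue to a balanced sutured manifold $(Y,\Gamma)$. Then
\[
\SFC(Y,\Gamma)\simeq\BSA(\HH_1)\boxtimes\BSD(\HH_2).
\]
\end{enumerate}
\end{THM}

The idea is to close each $\beta$ arc into a circle by attaching a band to the diagram, and to use the cocore of the band as a new $\alpha$ arc. An unoccupied $\beta$ arc then becomes an occupied $\alpha$ arc. The operation changes neither the manifold, the generators, nor the domains.

\subsection{Cutting a Heegaard diagram}

Let $\HH=(\Sigma,\ba,\bb)$ be a balanced sutured Heegaard diagram. A \emph{cut} is a collection $\bZ$ of disjoint properly embedded arcs, in general position with the curves, that divides $\Sigma$ into $\Sigma_1$ and $\Sigma_2$ with $\Sigma_1\cap\Sigma_2=\bZ$. Let $\HH_1$ be the part of $\HH$ in $\Sigma_1$. Its arcs pair up the points of $\bZ\cap(\ba\cup\bb)$, and so define a mixed arc diagram $\Z$. We call the cut \emph{non-degenerate} if $\Z$ is. The arcs in $\Sigma_2$ may pair up the same points differently.

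\begin{THM}\label{thm:two}
For a non-degenerate cut, one can modify the part of $\HH$ in $\Sigma_2$ to a mixed diagram $\HH_2$ with boundary $-\Z$, so that the following holds. If $\HH$ and $\HH_1$ are admissible, the complex
\[
C=\BSA(\HH_1)\boxtimes\BSD(\HH_2)
\]
is homotopy equivalent to $\SFC(\HH)$ and has the generators of $\HH$ as a basis. Its differential is a sum of contributions from non-negative domains in $\HH$ of Maslov index one.

No modification is needed if every curve meets the cut at most twice.
\end{THM}

\begin{THM}\label{thm:three}
If in addition $\HH$ is nice, then the identification of bases is an isomorphism of chain complexes $C\cong\SFC(\HH)$, for any choice of generic admissible almost complex structures.
\end{THM}

\subsection{Earlier work and further questions}

When there are only $\beta$ pairs, our construction replaces an arc diagram by its dual, an operation studied in \cite{LOT2}. From Auroux's description of the algebras by Fukaya categories \cite{Aur}, one expects their derived categories not to depend on the Morse function used on the surface. Cornered Floer homology \cite{DLM} also involves both kinds of arcs, but on different edges of a cut. The move in section~\ref{sec:cut} is a stabilization followed by a handleslide, and is the Heegaard version of splitting a vertex in a dimer model.

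The scope of these results is limited. They answer Zarev's question by reducing the mixed theory to the one in \cite{Zar}, and they give no new invariant of sutured manifolds. We do not treat degenerate cuts, and we do not construct moduli spaces of curves asymptotic to chords that join an $\alpha$ point to a $\beta$ point. It would be interesting to do both.

\subsection*{Organization}

Section~\ref{sec:arc} defines the algebra, and section~\ref{sec:diag} describes the Heegaard diagrams. Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:three} are proved in sections~\ref{sec:inv}, \ref{sec:cut} and~\ref{sec:nice}, respectively. Section~\ref{sec:ex} contains examples.

\section{The algebra associated to a mixed arc diagram}\label{sec:arc}

\subsection{Mixed arc diagrams and sutured surfaces}

\begin{defn}
A \emph{mixed arc diagram} $\Z$ is a finite union $\bZ$ of oriented segments, with disjoint two-point subsets $A_1,\ldots,A_k$ and $B_1,\ldots,B_l$ of its interior. These are the $\alpha$ pairs and the $\beta$ pairs.

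It is \emph{non-degenerate} if oriented surgery on $\bZ$ along all the $A_i$ produces no closed component, and neither does oriented surgery along all the $B_j$. It is \emph{ordinary} if $l=0$.
\end{defn}

From now on all diagrams are non-degenerate. We write $-\Z$ for $\Z$ with the orientation of $\bZ$ reversed.

The oriented surface $F(\Z)$ is obtained from $\bZ\times[0,1]$ by attaching 1--handles along $A_i\times\{0\}$ and $B_j\times\{1\}$. The points $\del\bZ\times\{1/2\}$ divide its boundary into a lower part $S_-$ and an upper part $S_+$. Non-degeneracy says that neither part has a closed component.

\subsection{The associated ordinary diagram}

Let $I_j=[p_j,q_j]$ and $I_j'=[p_j',q_j']$ be the feet of the handle at $B_j$. Remove their interiors from $\bZ$, and add a segment $J_j$ from $p_j$ to $q_j'$ and a segment $J_j'$ from $p_j'$ to $q_j$. The result is a union $\bZ^\flat$ of oriented segments. Let $C_j$ consist of the midpoints of $J_j$ and $J_j'$.

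\begin{defn}
The ordinary arc diagram $\Z^\flat$ has segments $\bZ^\flat$ and pairs $A_1,\ldots,A_k,C_1,\ldots,C_l$.
\end{defn}

\begin{lem}\label{lem:surface}
There is a homeomorphism of sutured surfaces $h_\Z\colon F(\Z)\to F(\Z^\flat)$, canonical up to isotopy. In particular $\Z^\flat$ is non-degenerate. Moreover, $(-\Z)^\flat=-(\Z^\flat)$ and $h_{-\Z}=h_\Z$.
\end{lem}

\begin{proof}
Let $O_j\subset F(\Z)$ be the union of $(I_j\cup I_j')\times[0,1]$ and the handle at $B_j$. Let $O_j^\flat\subset F(\Z^\flat)$ be the union of $(J_j\cup J_j')\times[0,1]$ and the handle at $C_j$. The two surfaces agree outside these pieces.

Both pieces are octagons, with the same four vertical sides over $p_j,q_j,p_j',q_j'$. In both, the two sides in $S_-$ join $p_j$ to $q_j$ and $p_j'$ to $q_j'$. In both, the two sides in $S_+$ join $p_j$ to $q_j'$ and $p_j'$ to $q_j$. Hence the identity on the vertical sides extends to a homeomorphism $O_j\to O_j^\flat$, uniquely up to isotopy. Reversing $\bZ$ reverses all orientations and changes nothing else.
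\end{proof}

\subsection{The algebra}

For an ordinary diagram, the algebra of \cite[Section 2]{Zar} has an idempotent $I(u)$ for each set $u$ of pairs.

\begin{defn}
Set $\A(\Z)=\A(\Z^\flat)$. For $s\subset\{1,\ldots,k\}$ and $t\subset\{1,\ldots,l\}$, set
\[
I(s,t)=I\bigl(\{A_i:i\in s\}\cup\{C_j:j\notin t\}\bigr).
\]
\end{defn}

Thus the algebra splits according to the value of $\#s-\#t$. Its elements need not preserve $\#s$ and $\#t$ separately.

\section{Heegaard diagrams}\label{sec:diag}

\subsection{Diagrams and manifolds}

A \emph{mixed bordered sutured manifold} is a sutured cobordism $(Y,\Gamma)$ from the empty surface to $F(\Z)$, in the sense of \cite[Section 1.1]{Zar}. So $Y$ has no closed components, $F(\Z)\subset\del Y$, and $\Gamma$ divides $\del Y\setminus F(\Z)$ into regions $R_\pm$ adjacent to $S_\pm$. Every component of $\del Y\setminus F(\Z)$ meets $\Gamma$. Changing the parametrization by $h_\Z$ gives an ordinary bordered sutured manifold $Y^\flat$.

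\begin{defn}
A \emph{mixed Heegaard diagram} $\HH$ with boundary $\Z$ consists of the following data.
\begin{enumerate}
\item A compact oriented surface $\Sigma$, with an orientation preserving embedding $\bZ\subset\del\Sigma$.
\item A family $\ba$ of disjoint curves, consisting of circles $\ba^c$ and arcs $\alpha_i^a$ with $\del\alpha_i^a=A_i$.
\item A family $\bb$ of disjoint curves transverse to $\ba$, consisting of circles $\bb^c$ and arcs $\beta_j^a$ with $\del\beta_j^a=B_j$.
\end{enumerate}
Every component of $\Sigma\setminus\ba^c$ and of $\Sigma\setminus\bb^c$ must meet $\del\Sigma$.
\end{defn}

\begin{lem}\label{lem:hli}
Every component of $\Sigma\setminus\ba$ and of $\Sigma\setminus\bb$ meets $\del\Sigma\setminus\bZ$. Each family is linearly independent in $H_1(\Sigma,\bZ)$.
\end{lem}

\begin{proof}
Let $V$ be a component of $\Sigma\setminus\ba$. If $V$ misses $\bZ$, it borders no $\alpha$ arc, so it is a component of $\Sigma\setminus\ba^c$ and the claim holds. Otherwise follow the boundary of $V$ along $\bZ$ and the $\alpha$ arcs. This traces a component of the surgery of $\bZ$ along the $A_i$, which ends at $\del\bZ$ by non-degeneracy.

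A 2--chain with boundary in $\ba\cup\bZ$ is constant on each $V$ and vanishes near $\del\Sigma\setminus\bZ$, so it is zero. The same arguments apply to $\bb$.
\end{proof}

The manifold $Y(\HH)$ is obtained from $\Sigma\times[0,1]$ by attaching 2--handles along $\ba^c\times\{0\}$ and $\bb^c\times\{1\}$. Its sutures are $(\del\Sigma\setminus\bZ)\times\{1/2\}$. Writing $\nu$ for a regular neighborhood, its bordered part is
\[
F(\Z)=\bigl(\bZ\times[0,1]\bigr)\cup\bigcup_i\bigl(\nu(\alpha_i^a)\times\{0\}\bigr)\cup\bigcup_j\bigl(\nu(\beta_j^a)\times\{1\}\bigr).
\]

\subsection{Generators and domains}

A \emph{generator} is a subset $\x\subset\ba\cap\bb$ with exactly one point on each circle and at most one on each arc. We write $\G(\HH)$ for the set of generators, and $o_\alpha(\x)$ and $o_\beta(\x)$ for the sets of occupied arcs.

A \emph{region} is a component of $\Sigma\setminus(\ba\cup\bb)$. It is a \emph{boundary region} if it meets $\del\Sigma\setminus\bZ$. A \emph{domain} is an integer combination of the other regions. For a domain $D$ and $w\in\ba\cap\bb$, let $\kappa_w(D)$ be the coefficient of $w$ in $\del(\del D\cap\ba)$. This is minus its coefficient in $\del(\del D\cap\bb)$, so
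\begin{equation}\label{eq:sum}
\sum_{w\in\gamma}\kappa_w(D)=0\qquad\text{for every circle $\gamma$ in $\ba$ or $\bb$.}
\end{equation}
We write $D\in\pi_2(\x,\y)$ if $\kappa_w(D)=1_\y(w)-1_\x(w)$ for all $w$. For such a domain we set
\[
\mu(D)=e(D)+n_\x(D)+n_\y(D).
\]
Here $e$ is the Euler measure, with all corners counted as right angles. The term $n_\x$ is the sum over $w\in\x$ of the average $n_w$ of the four multiplicities at $w$. When $\bZ$ is empty, $\mu$ is the Maslov index.

A domain is \emph{periodic} if all $\kappa_w$ vanish, and \emph{provincial} if it vanishes along $\bZ$. The diagram is \emph{admissible} if every nonzero periodic domain has multiplicities of both signs. It is \emph{provincially admissible} if this holds for the provincial ones.

\begin{prop}\label{prop:exist}
Every mixed bordered sutured manifold has an admissible diagram.
\end{prop}

\begin{proof}
We adapt the arguments of \cite[Section 4]{Zar}. Adding $\bZ\times\{1/2\}$ to $\Gamma$ makes $Y$ a sutured manifold, possibly unbalanced. A Morse function with critical points only of index 1 and 2 gives a sutured diagram $(\Sigma,\ba^c,\bb^c)$ for it. Extend the cores of the handles of $F(\Z)$ vertically to $\bZ\times\{1/2\}$. This gives disjoint arcs in the negative and positive regions, which are the surgeries of $\Sigma$ along $\ba^c$ and $\bb^c$. After moving the arcs off the surgery discs, we can regard them as arcs in $\Sigma$. The result is a mixed diagram for $Y$.

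Choose disjoint properly embedded arcs $\gamma_r$ that generate $H_1(\Sigma,\del\Sigma\setminus\bZ)$, and parallel copies $\gamma_r'$. By finger moves of $\bb$, arrange that $\gamma_r$ meets all of its $\alpha$ points before its $\beta$ points, and that $\gamma_r'$ does the opposite.

Let $D$ be periodic, and put $n_r=(\del D\cap\ba)\cdot\gamma_r$. The multiplicity of $D$ is zero at both ends of each arc. So the multiplicities between the two groups of points on $\gamma_r$ and on $\gamma_r'$ are $n_r$ and $-n_r$, in some order. If $D\geq0$, all $n_r$ vanish. By duality $\del D\cap\ba$ is then zero in $H_1(\Sigma,\bZ)$, and hence so is $\del D\cap\bb$. Lemma~\ref{lem:hli} gives $D=0$.
\end{proof}

\subsection{Closing the $\beta$ arcs}

\begin{defn}
Attach to $\Sigma$ an orientable band $b_j$ along $I_j\cup I_j'$, for each $j$. Its free sides are $J_j$ and $J_j'$. Replace $\beta_j^a$ by the circle $\beta_j^\flat$ formed from $\beta_j^a$ and the core of $b_j$. Add the cocore of $b_j$ as an $\alpha$ arc, and let $z_j$ be its only intersection point with the $\beta$ curves. Call the result $\HH^\flat$.
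\end{defn}

Each component of the complement of the $\alpha$ curves in $\HH^\flat$ contains one from $\HH$, and likewise for the $\beta$ curves. By lemma~\ref{lem:hli}, $\HH^\flat$ is a bordered sutured Heegaard diagram in the sense of \cite{Zar}, with boundary $\Z^\flat$.

\begin{prop}\label{prop:manifold}
The diagram $\HH^\flat$ represents $Y(\HH)^\flat$.
\end{prop}

\begin{proof}
Take $\nu(\beta_j^a)$ to have ends $I_j$ and $I_j'$, and attach the 2--handle for $\beta_j^\flat$ along the annulus $(\nu(\beta_j^a)\cup b_j)\times\{1\}$. Let $N_j$ be the union of this 2--handle and $b_j\times[0,1]$. They meet in a disc, so $N_j$ is a ball. The manifold $Y(\HH^\flat)$ is obtained from $Y(\HH)$ by attaching $N_j$ along the octagon $O_j$, for each $j$.

The complementary disc $O_j'\subset\del N_j$ contains $O_j^\flat$, which meets $\del O_j'$ in its four vertical sides. The rest of $O_j'$ consists of four discs. Two lie in $b_j\times\{0\}$; they belong to $R_-$ and border the $S_-$ sides of $O_j$. The other two are the free faces of the 2--handle; they belong to $R_+$ and border the $S_+$ sides.

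Pushing the balls $N_j$ into $Y(\HH)$ gives a homeomorphism $Y(\HH^\flat)\to Y(\HH)$ that takes $O_j'$ to $O_j$ and fixes its boundary. Follow it by an isotopy that pushes the four discs out of $O_j$, into the adjacent parts of $R_\pm$. The composite preserves $R_\pm$ and the sutures. It takes $O_j^\flat$ to $O_j$ and fixes the rest of the bordered surface, so it restricts to $h_\Z^{-1}$ up to isotopy.
\end{proof}

\begin{prop}\label{prop:domains}
The map
\[
\x\mapsto\x^\flat=\x\cup\{z_j:j\notin o_\beta(\x)\}
\]
is a bijection $\G(\HH)\to\G(\HH^\flat)$. There is a bijection of regions that identifies $\pi_2(\x,\y)$ with $\pi_2(\x^\flat,\y^\flat)$, and preserves periodic and provincial domains. In particular, $\HH$ is (provincially) admissible if and only if $\HH^\flat$ is.
\end{prop}

\begin{proof}
The point of a generator on $\beta_j^\flat$ is either $z_j$ or a point of $\beta_j^a$. This proves the first statement.

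The core and cocore divide $b_j$ into four quarters. Each is attached to a single region of $\HH$, which is already adjacent to $\bZ$. Thus no regions are created or joined, and the same regions are adjacent to $\bZ$ and to $\bZ^\flat$.

The numbers $\kappa_w$ at the old intersection points are unchanged. By Eq.~\eqref{eq:sum} for $\beta_j^\flat$, the condition at $z_j$ follows from the conditions at the other points of that circle.
\end{proof}

\section{The invariants}\label{sec:inv}

\subsection{Results from the ordinary theory}

We use the following facts about ordinary, provincially admissible diagrams.

\begin{itemize}
\item[(Z1)] The structures $\BSA$ and $\BSD$ have the generators as a basis. Their homotopy types are invariants of the bordered sutured manifold \cite[Sections 7.3 and 7.4]{Zar}.

\item[(Z2)] If two diagrams have opposite boundaries and one is admissible, then $\BSA\boxtimes\BSD$ is homotopy equivalent to the sutured complex of the glued manifold. That manifold is represented by the union of the diagrams \cite[Sections 4 and 7.6]{Zar}.

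\item[(Z3)] The operations are sums of contributions from non-negative domains. For homogeneous algebra elements $a_1,\ldots,a_n$, let $\iota$ be the Maslov component of $\gr(a_1)\cdots\gr(a_n)$. Suppose that $D_1$ contributes to $m_{n+1}(\x_1,a_1,\ldots,a_n)$. Suppose also that a sequence of $n$ domains with sum $D_2$ contributes $a_1\otimes\cdots\otimes a_n\otimes\y_2$ to $\delta_n(\x_2)$. Then $D_1$ and $D_2$ both have the multiplicities of $[a_1]+\cdots+[a_n]$ along the boundary segments, and
\begin{equation}\label{eq:mu}
\mu(D_1)=1-n-\iota,\qquad \mu(D_2)=n+\iota.
\end{equation}

\item[(Z4)] Removing a small open disc from a region deletes the contributions of the domains that cover the region, and leaves the other contributions unchanged.
\end{itemize}

Equation~\eqref{eq:mu} restates the grading computations in \cite[Sections 6.1, 7.3 and 7.4]{Zar}. The Maslov component of $\gr(D)$ is $-\mu(D)$. With $g=\gr(a_1)\cdots\gr(a_n)$, those computations give $\gr(D_1)=\lambda^{n-1}g$ and $\gr(D_2)=\lambda^{-n}g^{-1}$. The second equality uses the anti-isomorphism between the grading groups of opposite arc diagrams.

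Fact (Z4) follows from the definition of the moduli spaces. We keep the almost complex structure unchanged away from the region, and a holomorphic curve with multiplicity zero there does not meet it.

\subsection{Definition and pairing}

\begin{defn}
For a provincially admissible mixed diagram $\HH$, set
\[
\BSA(\HH)=\BSA(\HH^\flat),\qquad\BSD(\HH)=\BSD(\HH^\flat).
\]
\end{defn}

In $\BSA(\HH)$ the generator $\x$ has idempotent $I(o_\alpha(\x),o_\beta(\x))$. In $\BSD(\HH)$ both sets are replaced by their complements.

\begin{proof}[Proof of theorem~\ref{thm:one}]
By proposition~\ref{prop:domains} the structures are defined and have basis $\G(\HH)$. If there are no $\beta$ pairs then $\HH^\flat=\HH$, which gives (1). Statement (2) follows from propositions~\ref{prop:exist} and~\ref{prop:manifold} and (Z1). Since $h_{-\Z}=h_\Z$, gluing $Y(\HH_1)^\flat$ to $Y(\HH_2)^\flat$ gives the same sutured manifold as gluing $Y(\HH_1)$ to $Y(\HH_2)$. So (3) follows from (Z2).
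\end{proof}

\begin{rmk}
The operation $\flat$ commutes with disjoint union of arc diagrams. Hence the gradings and bimodules of \cite[Sections 6 and 8]{Zar} carry over in the same way.
\end{rmk}

\section{Cutting along both families of curves}\label{sec:cut}

\subsection{Splitting a curve}

Let $\gamma$ be a circle of either family in a sutured diagram $\HH$. Let $u$ and $v$ be points of $\gamma$ that lie on no other curve. Remove small discs around $u$ and $v$, and attach an orientable tube along their boundaries. This leaves two arcs of $\gamma$. Close each of them by an arc along the tube, to get disjoint circles $\gamma'$ and $\gamma''$. Finally, add to the other family the core circle $\eta$ of the tube, meeting $\gamma'$ and $\gamma''$ in single points $z'$ and $z''$. We say that the new diagram is obtained by \emph{splitting $\gamma$ at $\{u,v\}$}.

\begin{lem}\label{lem:split}
Splitting preserves the sutured manifold. It induces bijections on generators, on regions, and on the sets $\pi_2(\x,\y)$, and it preserves $\mu$ and admissibility.
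\end{lem}

\begin{proof}
Slide $\gamma'$ over $\gamma''$ along an arc of $\eta$, so that it becomes disjoint from $\eta$. Destabilizing the pair $\gamma'',\eta$ then recovers $\HH$.

A generator of $\HH$ occupies exactly one of $\gamma'$ and $\gamma''$. It extends uniquely, by adding the point where $\eta$ meets the other one, and all new generators arise in this way.

The three curves divide the tube into four discs. Each disc replaces a half-disc in one old region, so the regions correspond. By Eq.~\eqref{eq:sum} for $\gamma'$ and $\gamma''$, the conditions on $\kappa_{z'}$ and $\kappa_{z''}$ follow from the old ones. So the sets $\pi_2(\x,\y)$ and the periodic domains correspond.

Let $\sigma$ be the sum of the multiplicities of a domain on the four discs. Each disc adds two corners to its region, so $e$ drops by $\sigma/2$. Each of $z'$ and $z''$ is a corner of all four discs, so $n_{z'}=n_{z''}=\sigma/4$. Every generator contains exactly one of the two points. Hence $n_\x+n_\y$ rises by $\sigma/2$, and $\mu$ is unchanged.
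\end{proof}

\subsection{The tensor product complex}

\begin{proof}[Proof of theorem~\ref{thm:two}]
Suppose a circle meets $\Sigma_1$ in more than one arc. Choose one of these arcs, and split the circle at two points of $\Sigma_2$ just beyond its ends. Repeating this gives a diagram $\HH'$, unchanged on $\Sigma_1$, in which each circle meets $\bZ$ in zero or two points. The arcs on the two sides now pair up the points of $\bZ$ in the same way. Let $\HH_2$ be the part of $\HH'$ outside $\Sigma_1$.

Both $\HH_1$ and $\HH_2$ are mixed diagrams. Indeed, consider a component of the complement of the $\alpha$ circles in either piece. If it missed the boundary of that piece, it would be a component of the complement of the $\alpha$ curves in $\HH'$ that misses the boundary, and there is none. The same holds for the $\beta$ circles.

A provincial periodic domain of $\HH_2$ is a periodic domain of $\HH'$, so $\HH_2$ is provincially admissible. Thus $C$ is defined.

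Now let $\HH''=\HH_1^\flat\cup\HH_2^\flat$. The two bands attached at $B_j$ glue along their free sides to form a tube, and their cocores form its core circle. So $\HH''$ is obtained from $\HH'$ by splitting each $\beta$ circle that meets the cut at its pair $B_j$. By lemma~\ref{lem:split} and (Z2), we get $C\simeq\SFC(\HH)$.

A basis of $C$ is given by the pairs of generators of $\HH_1^\flat$ and $\HH_2^\flat$ that occupy complementary arcs. These are the generators of $\HH''$, and hence of $\HH$.

Each term in the differential of $C$ comes from domains $D_1$ and $D_2$ as in (Z3). They agree along $\bZ^\flat$, so they form a non-negative domain $D$ of $\HH''$ connecting the two generators. By Eq.~\eqref{eq:mu},
\[
\mu(D)=\mu(D_1)+\mu(D_2)=1.
\]
Lemma~\ref{lem:split} identifies $D$ with a non-negative domain of index one in $\HH$.
\end{proof}

We may therefore write the differential of $C$ as
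\begin{equation}\label{eq:diff}
\del\x=\sum_{\y\in\G(\HH)}\ \sum_{\substack{D\in\pi_2(\x,\y)\\ D\geq0,\ \mu(D)=1}}c(\x,D)\,\y,
\qquad c(\x,D)\in\mathbb{Z}/2.
\end{equation}

\section{Nice diagrams}\label{sec:nice}

A sutured diagram is \emph{nice} if every region other than the boundary regions is a bigon or a square. An embedded bigon or rectangle in $\pi_2(\x,\y)$ is \emph{empty} if it contains no points of $\x\cup\y$ other than its corners. For a nice admissible diagram, the differential of $\SFC(\HH)$ counts each empty embedded bigon and rectangle once, and counts nothing else \cite{SW,Juh2}.

Closing the $\beta$ arcs usually destroys niceness, so this result does not apply directly to $C$. We determine the coefficients in Eq.~\eqref{eq:diff} by comparing ranks instead.

\subsection{Domains of index one}

The next lemma is due to Sarkar and Wang \cite{SW}. A version for closed manifolds that assumes only non-negativity appears in \cite{OSS}. We include a proof in the form we need.

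\begin{lem}\label{lem:sw}
In a nice admissible sutured diagram, a non-negative domain $D\in\pi_2(\x,\y)$ with $\mu(D)=1$ is an empty embedded bigon or rectangle.
\end{lem}

\begin{proof}
We have $e(D)\geq0$ by niceness, and $\x\neq\y$ by admissibility. Call the points that lie in exactly one of $\x$ and $\y$ \emph{corners}. At a corner, $n_w$ is a positive odd multiple of $1/4$.

A point of $\x\cap\y$ adjacent to the support of $D$ would have $n_w\geq1/2$ and would be counted twice, giving $\mu>1$. So there is no such point, and $\del D$ lies on the curves through the corners. There are either four corners, all with $n_w=1/4$, or two, with values $(1/4,1/4)$ or $(1/4,3/4)$. Correspondingly $e(D)$ is $0$, $1/2$ or $0$.

Every curve through a corner contains one with $n_w=1/4$. So $\del D$ meets that curve in an embedded arc with coefficient one, which we call a \emph{side}.

Take as many copies of each region as its multiplicity, numbered from 1. Across an edge in an $\alpha$ side, glue copy $i$ of the region of lower multiplicity to copy $i+1$ of the other region. Across any other edge, glue copy $i$ to copy $i$. Where two sides cross, this produces some discs and two half-discs, one along each side. We obtain a surface $S$ with an immersion $f\colon S\to\Sigma$, whose boundary runs once along each side. It has no closed components, since $D$ vanishes on boundary regions.

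We have $e(S)=e(D)$, and $\chi(S)$ has the parity of the number of components of $\del S$. In the case $(1/4,3/4)$ we would get $\chi(S)=0$ with connected boundary, which is impossible. In the other cases $\chi(S)=1$ and $\del S$ has at most two components. Hence $S$ is a disc, and each corner has just one preimage.

Cut $S$ along the preimage of $\bb$. This preimage contains no circle, as a circle would bound a disc of Euler measure 1. The pieces have non-negative Euler measure, so they are rectangles tiled by squares, together with at most one bigon. It follows that all $\beta$ segments in $S$, including the $\beta$ sides, have the same number of edges.

Suppose an $\alpha$ side crosses a $\beta$ side in $\Sigma$. Consider the $\beta$ segment that enters $S$ at the corresponding point of the $\alpha$ side. Its image starts in the interior of the $\beta$ side and contains no corner. So it has fewer edges than that side, a contradiction.

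Thus $\del D$ is a simple closed curve, with multiplicities 0 and 1 on its two sides, and $f$ is an embedding.
\end{proof}

\subsection{The differential}

\begin{proof}[Proof of theorem~\ref{thm:three}]
By lemma~\ref{lem:sw}, we must show that $c(\x,D)=1$ whenever $D$ is an empty embedded bigon or rectangle starting at $\x$. We use induction on the number of regions in $D$.

Fix the underlying domain $D$. Remove a small open disc from each region of $\HH_1$ and of $\HH_2$ on which $D$ has multiplicity zero. Choose the discs away from the tubes, so that they also lie in $\Sigma$. Let $\HH_D$ be $\HH$ with these discs removed. It is a nice admissible balanced diagram, and the same cut satisfies the hypotheses of theorem~\ref{thm:two}. If $C_D$ is the resulting tensor product, then
\begin{equation}\label{eq:rank}
\dim H_*(C_D)=\dim H_*(\SFC(\HH_D)).
\end{equation}

Both complexes have basis $\G(\HH)$. Their differentials involve only the empty bigons and rectangles contained in $D$, and by (Z4) the coefficients in $C_D$ are still given by $c$. By induction the two differentials agree, except possibly on the terms with domain $D$ itself.

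Consider a pair $\x,\y$ connected by $D$, for which $D$ is empty. The only points of $\x$ in $D$ are corners. Suppose a bigon or rectangle $D'\subset D$ starts or ends at $\x$. Its sides leave these corners along the sides of $D$. Since the sides of $D$ meet only at its corners, $D'=D$. The same holds at $\y$.

Hence each such pair spans a direct summand of both complexes, and the remaining generators span the same complex in both. In $\SFC(\HH_D)$ each pair spans an acyclic summand. In $C_D$ the summand is acyclic if $c(\x,D)=1$, and has two-dimensional homology otherwise. Equation~\eqref{eq:rank} therefore forces $c(\x,D)=1$ for every pair.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{exm}
Let $\bZ$ have two segments. Suppose the first contains points $a<b$ and the second contains points $a'$ and $b'$, with $A_1=\{a,a'\}$ and $B_1=\{b,b'\}$. Then $F(\Z)$ is an annulus. Write $C_1=\{c,c'\}$, and consider the summand of $\A(\Z)$ with $\#s=\#t$. It has an idempotent $I_{\mathrm{full}}$, with both arcs occupied, and an idempotent $I_{\mathrm{empty}}$, with neither occupied.

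If $a'<b'$, the segments of $\Z^\flat$ carry the points $(a,c)$ and $(a',c')$. The summand is the Kronecker algebra, with two arrows from $I_{\mathrm{full}}$ to $I_{\mathrm{empty}}$.

If $b'<a'$, the segments carry $(a,c,a')$ and $(c')$. There is an arrow $\rho_1$ from $I_{\mathrm{full}}$ to $I_{\mathrm{empty}}$ and an arrow $\rho_2$ in the other direction, with $\rho_1\rho_2\neq0$ and $\rho_2\rho_1=0$. So the algebra depends on how the two kinds of points are interleaved, although the surface does not.
\end{exm}

\begin{exm}
Suppose a mixed diagram has a triangular region, bounded by an interval $[a,b]\subset\bZ$, an $\alpha$ arc, and the arc $\beta_j^a$, with interior corner $w$. In $\HH^\flat$ this region is a rectangle with interior corners $w$ and $z_j$, and with a Reeb chord $\rho$ as one side. For a generator $\x$ containing $w$, it contributes $\x\setminus\{w\}$ to $m_2(\x,a(\rho))$. This is how the algebra records a bigon that carries a coordinate across the cut.
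\end{exm}

\end{document}
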